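\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\av}{\int\frac{d\Omega}{4\pi}}

\begin{document}

\title{Probability Currents for Klein-Gordon Fields:\\
Complete Classification, Causal Localization,\\ and an Area Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the current densities of a free massive Klein-Gordon field
in $3+1$ dimensions that are quadratic in the field, conserved, and
Poincar\'e covariant, and whose time component is nonnegative and
integrates to the invariant squared norm. The field may be any
superposition of positive and negative energies. These currents are
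given by a single explicit formula and are in one-to-one correspondence
with a class of positive $2\times2$ matrix measures on the real line.
For positive-energy fields this determines all the causal kernels
introduced by Gerlach, Gromes, and Petzold. We also show that every
covariant achronal localization of the field is the flux of one of
these currents. Finally, we prove that for each of them and every state
the probability of finding the particle in a spatial region is at most
$(2/\pi)(mc/\hbar)^2$ times the largest area of a plane projection of
that region. The constant is optimal. This gives a negative answer to
the open question whether the causal localizations of the scalar boson,
like that of the electron, have norm one on every open region.
\end{abstract}

\newpage

\section{Introduction}

The probability current of a free Schr\"odinger particle has three
basic properties. It obeys a continuity equation, its time component is
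nonnegative, and the integral of this component is the squared norm of
the state. For a Klein-Gordon field one requires in addition that the
current be a four-vector. The purpose of this article is to find all
the currents with these four properties and to see what they imply for
the localization of a spin-zero particle. More precisely, we
\begin{itemize}
\item give an explicit formula for the most general such current,
allowing for interference between positive and negative energies,
\item show that every covariant assignment of localization
probabilities to achronal regions arises from one of these currents,
\item derive an optimal universal bound on the probability of
localization in a small region,
\item determine the currents that respect the chiral symmetry of the
field, and those that describe real fields.
\end{itemize}

We set $\hbar=c=m=1$ and use the signature $(+,-,-,-)$. Let $\cS$ be
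the mass shell $p\cdot p=1$, $p^0>0$, with the invariant measure
$d\tilde p:=d^3\vec p/p^0$. We denote by $\cV$ the space of
Klein-Gordon fields
\be
\psi=\psi_++\psi_-,\qquad
\psi_\eps(x)=(2\pi)^{-3/2}\int_\cS d\tilde p\;\phi_\eps(p)\,
e^{-i\eps p\cdot x},\qquad\eps=\pm1,
\label{field}
\ee
whose amplitudes $\phi_\pm$ are smooth and compactly supported. The
proper orthochronous Poincar\'e group acts on $\cV$ by
$(U_{b,\Lambda}\psi)(x):=\psi(\Lambda^{-1}(x-b))$. Mostafazadeh and
Zamani \cite{mz} study the invariant positive-definite inner products
on the solution space. In our notation these are
\be
(\psi,\psi')_a=\sum_{\eps}w_\eps\int d\tilde p\;
\phi_\eps(p)^*\phi'_\eps(p),\qquad w_\eps:=\kappa(1+\eps a),
\label{inn}
\ee
where $\kappa>0$ and $a\in(-1,1)$. We write $\cH_a$ for the
corresponding completion of $\cV$.

The main result of \cite{mz} is that $(\psi,\psi)_a$ is the charge of
the conserved four-vector current
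\be
J_a^\mu=\frac{i\kappa}{2}\,\psi^*
\stackrel{\leftrightarrow}{\partial^\mu}(\cC+a)\psi,
\qquad \cC\psi:=\psi_+-\psi_-.
\label{Ja}
\ee
Its time component is not positive, and in general not real. The same
paper obtains a second current from the Newton-Wigner position operator
\cite{nw}. That current has a nonnegative time component, but it is not
conserved and not covariant.

We ask for all these properties at once. By a {\em probability current}
we mean a rule that assigns to each $\psi\in\cV$ a continuous real
vector field $J^\mu[\psi](x)$ such that the following conditions hold.
\begin{itemize}
\item[(P1)] For each $x$ and $\mu$, $J^\mu[\psi](x)=J^\mu[\psi,\psi](x)$
for a Hermitian sesquilinear form $J^\mu[\cdot,\cdot](x)$ on $\cV$.
\item[(P2)] $J[U_{b,\Lambda}\psi](\Lambda x+b)=\Lambda J[\psi](x)$.
\item[(P3)] $\partial_\mu J^\mu[\psi]=0$ in the sense of distributions.
\item[(P4)] $J^0[\psi](x)\geq0$.
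\item[(P5)] $\int d^3\vec x\,J^0[\psi](0,\vec x)=(\psi,\psi)_a$.
\end{itemize}
We do not assume that $J$ is local in $\psi$, or even that it depends
continuously on $\psi$.

For positive-energy fields such currents have been known to exist since
the work of Gerlach, Gromes, and Petzold \cite{ggp}. Their
momentum-space kernels have the form $\frac12(k+p)^\mu G(r)$, where
here and below
\be
\cosh r:=k\cdot p,\qquad r\geq0.
\label{r}
\ee
The kernel is called {\em causal} if $G$ is real and continuous,
$G(0)=1$, and $(k^0+p^0)G(r)$ is a positive-definite kernel on $\cS$.
The basic examples, due to these authors and to Henning and Wolf
\cite{hw}, are
\be
G(r)=\cosh^{-2\gamma}(r/2),\qquad\gamma\geq3/2.
\label{family}
\ee
The most complete analysis is that of Castrigiano \cite{c23}. He solves
the analogous problem in one space dimension,\footnote{A positive
current in one space dimension is also given in \cite{khb}.} and proves
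that in three space dimensions every causal kernel satisfies
\be
|G(r)|\leq\cosh^{-3}(r/2).
\label{cbound}
\ee
To our knowledge the set of all causal kernels has not been determined,
and neither have the possible interference terms between $\psi_+$ and
$\psi_-$.

These currents are the basis of the recent theory of causal
localization. De Rosa and Moretti \cite{dm} use their flux to define
localization probabilities on Cauchy surfaces. Castrigiano \cite{c24}
introduces the more general notion of an achronal localization and
shows that it is equivalent to a representation of the causal logic of
Minkowski space. Castrigiano, De Rosa, and Moretti \cite{cdm25} prove
that every causal kernel of class $C^4$ yields a covariant achronal
localization.\footnote{Null hyperplanes are treated in \cite{c25}. The
localizations built from the stress-energy tensor \cite{terno,moretti}
depend on a chosen timelike vector. They are covariant as a family, but
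the individual currents do not satisfy (P2).} The same authors show in
\cite{cdm26} that an electron can be localized, with probability
arbitrarily close to one, in any spacelike region having an interior
point. They note that the corresponding question for the scalar boson,
raised in \cite{c23}, is open even for flat regions.

In what follows we determine all probability currents, prove the
converse of the construction of \cite{cdm25}, and answer this question.
The main observation is that positivity on one special family of
states reduces the problem to Bochner's theorem on the real line, and
that the necessary condition found in this way is also sufficient.

The article is arranged as follows. In Section~2, we construct a family
$J_M^\mu$ of probability currents. In Section~3, we show that there are
no others. In Section~4, we classify the covariant achronal
localizations. In Section~5, we bound the probability of localization.
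In Section~6, we consider chiral symmetry and real fields. Section~7
contains our concluding remarks. Four technical steps are carried out
in the appendices. The letter $C$ denotes constants whose value may
change from one formula to the next.

\section{Derivation and Properties of $J_M^\mu$}

A sum of future-directed null vectors with nonnegative weights has a
nonnegative time component in every frame. We therefore look for
currents that are averages over the null vectors $\ell=(1,\vec\omega)$,
where $\vec\omega$ runs over the unit sphere with area element
$d\Omega$. If $\Lambda\ell=\lambda\ell'$ with $\ell'=(1,\vec\omega')$,
the aberration formula gives $d\Omega'=\lambda^{-2}d\Omega$. Hence the
average of an expression that is homogeneous of degree $-2$ in $\ell$
does not depend on the frame. The weight multiplying $\ell^\mu$ should
thus have degree $-3$.

This leads us to introduce, for $\nu\in\R$, the column vector
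$\Psi_{\ell\nu}$ with the two components\footnote{Complex powers of
$\ell\cdot p$ are the plane waves of harmonic analysis on the mass
shell \cite{shapiro,helgason}. For scalar functions the real part of
the exponent used there is $-1$.}
\be
\Psi_{\ell\nu,\eps}(x):=(2\pi)^{-3/2}\int d\tilde p\;
(\ell\cdot p)^{-\frac32+i\nu}\,\phi_\eps(p)\,e^{-i\eps p\cdot x}
=|i\ell\cdot\partial|^{-\frac32+i\nu}\psi_\eps(x).
\label{Psi}
\ee
Let $M=(M_{\eps\eps'})$ be a finite Borel measure on $\R$ whose values
are positive-semidefinite $2\times2$ matrices. We define
\be
J_M^\mu[\psi](x):=\av\;\ell^\mu\int_\R
\Psi_{\ell\nu}(x)^\dagger\,M(d\nu)\,\Psi_{\ell\nu}(x).
\label{JM}
\ee
Each $x$-derivative of $\Psi_{\ell\nu}$ is bounded uniformly in $\ell$,
$\nu$, and $x$. So $J_M[\psi]$ is smooth and bounded. We call $M$
{\em admissible} if, for all Borel sets $E$,
\begin{align}
M(-E)&=\sigma_3M(E)\sigma_3,\label{sym}\\
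M(\R)&=\kappa(1+a\sigma_3),\label{mass}
\end{align}
where $\sigma_3={\rm diag}(1,-1)$. Equation~(\ref{sym}) says that the
diagonal entries of $M$ are even and the off-diagonal entries are odd.

In order to examine the conservation of $J_M$, we write it in the form
\be
J^\mu[\psi](x)=\frac{1}{(2\pi)^3}\sum_{\eps,\eps'}\iint
d\tilde k\,d\tilde p\;\phi_\eps(k)^*K^\mu_{\eps\eps'}(k,p)\,
\phi_{\eps'}(p)\,e^{i(\eps k-\eps'p)\cdot x}.
\label{kernel}
\ee
Its kernel is $K^\mu_{\eps\eps'}=\int I_\nu^\mu\,M_{\eps\eps'}(d\nu)$,
where
\be
I^\mu_\nu(k,p):=\av\;\ell^\mu\,(\ell\cdot k)^{-\frac32-i\nu}
(\ell\cdot p)^{-\frac32+i\nu}.
\label{I}
\ee
The integrand has degree $-2$, so $I_\nu(\Lambda k,\Lambda p)=\Lambda
I_\nu(k,p)$. In particular $I_\nu(k,p)$ is fixed by the rotations that
fix $k$ and $p$. It is therefore a linear combination of $k$ and $p$.

The coefficients follow from one elementary integral. For $q\in\cS$
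with $q^0=\cosh r$, the substitution $e^s=\ell\cdot q$ gives
\be
\av\,(\ell\cdot q)^{-\frac32-i\nu}
=\frac{1}{2\sinh r}\int_{-r}^{r}ds\;e^{-(\frac12+i\nu)s}
=\frac{\sinh[(\frac12+i\nu)r]}{(\frac12+i\nu)\sinh r}
=:\varphi_\nu(r).
\label{phi}
\ee
Note that $\varphi_\nu(0)=1$ and
\be
|\varphi_\nu(r)|\leq\varphi_0(r)=\frac{1}{\cosh(r/2)}.
\label{phibound}
\ee
Evaluating $p\cdot I_\nu$ in the rest frame of $p$, and $k\cdot I_\nu$
in that of $k$, we find $p\cdot I_\nu=\varphi_\nu(r)$ and
$k\cdot I_\nu=\varphi_\nu(r)^*$. The vectors $k+p$ and $k-p$ are
orthogonal, and their squares are $4\cosh^2(r/2)$ and $-4\sinh^2(r/2)$.
It follows that $I_\nu(p,p)=p$ and, for $k\neq p$,
\be
I_\nu(k,p)=\tfrac12(k+p)\,g_\nu(r)+\tfrac i2(k-p)\,h_\nu(r),
\label{I2}
\ee
where
\begin{align}
g_\nu(r)&:=\frac{\Re\varphi_\nu(r)}{\cosh^2(r/2)}
=\frac{\cos\nu r+2\nu\coth(r/2)\sin\nu r}{(1+4\nu^2)\cosh^3(r/2)},
\label{g}\\
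h_\nu(r)&:=\frac{\Im\varphi_\nu(r)}{\sinh^2(r/2)}
=\frac{\sin\nu r-2\nu\tanh(r/2)\cos\nu r}{(1+4\nu^2)\sinh^3(r/2)}.
\label{h}
\end{align}
The function $g_\nu$ is even in $\nu$ and $h_\nu$ is odd. If $M$
satisfies (\ref{sym}), the kernel of $J_M$ therefore reduces to
\be
K^\mu_{\eps\eps'}(k,p)=\tfrac12(k+\eps\eps'p)^\mu\,G_{\eps\eps'}(r),
\label{KG}
\ee
with the form factors
\be
G_{\eps\eps}(r)=\int g_\nu(r)\,M_{\eps\eps}(d\nu),\qquad
G_{\eps,-\eps}(r)=i\int h_\nu(r)\,M_{\eps,-\eps}(d\nu).
\label{GM}
\ee

For every $M$ satisfying (\ref{sym}), $J_M$ has the following
properties.
\begin{enumerate}
\item It satisfies (P1), (P2), and (P4) by construction.
\item It is conserved. This follows from (\ref{kernel}), (\ref{KG}),
and
\[(\eps k-\eps'p)\cdot(k+\eps\eps'p)=\eps(k\cdot k-p\cdot p)=0.\]
\item Its total charge is
\be
\int d^3\vec x\;J_M^0[\psi](0,\vec x)=\sum_\eps M_{\eps\eps}(\R)
\int d\tilde p\;|\phi_\eps(p)|^2.
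\label{charge}
\ee
To see this, apply Plancherel's theorem in (\ref{JM}) at fixed $\ell$
and $\nu$. This sets $\eps\vec k=\eps'\vec p$, and hence $k^0=p^0$.
After the integration over $\ell$ and $\nu$, the off-diagonal terms
vanish by (\ref{KG}), while
$K^0_{\eps\eps}(p,p)=p^0M_{\eps\eps}(\R)$. Since $M_{+-}$ is odd,
$M_{+-}(\R)=0$. Thus (P5) is equivalent to (\ref{mass}).
\item If $M$ is admissible and $\kappa=1/(1+a)$, it has the correct
nonrelativistic limit. Indeed $|g_\nu|\leq1$, so $G_{++}(r)\to1$ as
$r\to0$. To leading order in the momenta, $K_{++}$ is then the
Schr\"odinger kernel $(1,\frac12(\vec k+\vec p))$.
\end{enumerate}
In particular, $J_M$ is a probability current for every admissible $M$.

\section{The Most General Probability Current}

We now start from an arbitrary probability current $J$ and construct an
admissible $M$ such that $J=J_M$.

\subsection{Form Factors}

As we show in Appendix~A, (P1)--(P5) imply that $J$ has the form
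(\ref{kernel}), (\ref{KG}), with measurable functions $G_{\eps\eps'}$
that satisfy almost everywhere
\be
\cosh(r/2)\,|G_{\eps\eps}(r)|\leq C,\qquad
\sinh(r/2)\,|G_{\eps,-\eps}(r)|\leq C.
\label{weak}
\ee
In Appendix~B, we use positivity to improve these bounds at large $r$
and obtain
\be
\int_0^\infty dr\,\sinh r\;|G_{\eps\eps'}(r)|<\infty.
\label{integrable}
\ee
We can therefore define a continuous matrix function $H$ on $\R$
by\footnote{The integral in (\ref{H}) is the Abel, or horospherical,
transform of $G_{\eps\eps'}$ \cite{helgason}.}
\be
H_{\eps\eps'}(s):=\tfrac12\left(e^{s/2}+\eps\eps'e^{-s/2}\right)
\int_{|s|}^\infty dr\,\sinh r\;G_{\eps\eps'}(r).
\label{H}
\ee
It satisfies
\be
H(-s)=\sigma_3H(s)\sigma_3.
\label{Hsym}
\ee
The form factors can be recovered almost everywhere from (\ref{H}) by
differentiation. Hence $H$ determines $J$.

\subsection{Positivity along a Null Direction}

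By (P2) and (P4), $n\cdot J\geq0$ for all $n\in\cS$. By scaling and
continuity this also holds for the null vector $n=(1,0,0,-1)$. We
introduce the global coordinates $(s,z)\in\R\times\R^2$ on $\cS$
according to
\[e^s:=n\cdot p=p^0+p^3,\qquad z:=e^{-s}(p^1,p^2).\]
Then $p^0-p^3=e^{-s}+e^s|z|^2$ and $d\tilde p=e^{2s}ds\,d^2z$. If $k$
and $p$ have coordinates $(s,z)$ and $(s',z')$, then
\be
\cosh r=\cosh(s-s')+\tfrac12e^{s+s'}|y|^2,\qquad y:=z-z'.
\label{dist}
\ee

Choose $f=(f_+,f_-)\in C_c^\infty(\R,\C^2)$ and a real function
$\chi\in C_c^\infty(\R^2)$ with $\int d^2z\,\chi^2=1$. For $L>0$, let
$\psi_L\in\cV$ have the amplitudes
\[\phi_\eps(s,z)=e^{-3s/2}f_\eps(s)\,L^{-1}\chi(z/L).\]
Substituting these in (\ref{kernel}) and using (\ref{KG}), we have
\begin{multline}
(2\pi)^3\,n\cdot J[\psi_L](0)=\sum_{\eps,\eps'}\iint ds\,ds'\,
f_\eps(s)^*f_{\eps'}(s')\;e^{(s+s')/2}\,
\frac{e^s+\eps\eps'e^{s'}}{2}\\
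\times\int d^2y\;G_{\eps\eps'}(r)\,X(y/L),
\label{test}
\end{multline}
where $X(y):=\int d^2z\,\chi(z+y)\chi(z)$. This function is continuous,
and $|X|\leq1=X(0)$. In view of (\ref{dist}), the angular integration
turns $d^2y$ into $2\pi e^{-(s+s')}\sinh r\,dr$, with $r\geq|s-s'|$.
By (\ref{integrable}) we may thus let $L\to\infty$ under the integral
signs. The left-hand side of (\ref{test}) is nonnegative, and the limit
gives
\be
\iint ds\,ds'\;f(s)^\dagger H(s-s')f(s')\geq0.
\label{pos}
\ee

\subsection{Reconstruction of the Measure}

The matrix form of Bochner's theorem \cite{cramer} states that a
continuous matrix function satisfying (\ref{pos}) for all test
functions $f$ is of the form
\[H(s)=\int e^{i\nu s}\,N(d\nu)\]
for a unique finite measure $N$ with positive-semidefinite values. By
(\ref{Hsym}) and uniqueness, $N$ satisfies (\ref{sym}).

Because $G_{\eps\eps}$ is bounded, (\ref{H}) implies
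$H_{\eps\eps}(0)-H_{\eps\eps}(s)=O(s^2)$ as $s\to0$. In other words,
$\int s^{-2}(1-\cos\nu s)\,N_{\eps\eps}(d\nu)$ stays bounded. Fatou's
lemma then gives $\int\nu^2N_{\eps\eps}(d\nu)<\infty$. The off-diagonal
entries of $N$ are dominated by its trace. Consequently
\[M(d\nu):=(\nu^2+\tfrac14)\,N(d\nu)\]
is a finite positive-semidefinite measure satisfying (\ref{sym}), and
\be
H(s)=\int\frac{e^{i\nu s}}{\nu^2+\frac14}\;M(d\nu).
\label{HM}
\ee

It remains to compare $J$ with $J_M$. Direct differentiation shows that
(\ref{g}) and (\ref{h}) are equivalent to
\begin{align}
(\nu^2+\tfrac14)\,g_\nu(r)\sinh r&=
-\frac{d}{dr}\,\frac{\cos\nu r}{\cosh(r/2)},\label{dg}\\
(\nu^2+\tfrac14)\,h_\nu(r)\sinh r&=
-\frac{d}{dr}\,\frac{\sin\nu r}{\sinh(r/2)}.\label{dh}
\end{align}
We insert the form factors (\ref{GM}) of $J_M$ in (\ref{H}). For
$s\neq0$ the integrations over $r$ and $\nu$ may be interchanged, by
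(\ref{phibound}). Equations~(\ref{dg}) and (\ref{dh}) then give the
diagonal and off-diagonal entries
\[\int\frac{\cos\nu s}{\nu^2+\frac14}\,M_{\eps\eps}(d\nu),\qquad
\int\frac{i\sin\nu s}{\nu^2+\frac14}\,M_{\eps,-\eps}(d\nu).\]
By (\ref{sym}), these are the entries of the right-hand side of
(\ref{HM}). Hence $J$ and $J_M$ have the same function $H$, and so
$J=J_M$. Condition (P5) and (\ref{charge}) now yield (\ref{mass}).

The last calculation shows that (\ref{HM}) holds for every admissible
measure and its current. Since a finite measure is determined by its
Fourier transform, different measures give different currents. We have
proved our main result.

\begin{quote}
{\bf Theorem 1.} {\em The map $M\mapsto J_M$ defined by (\ref{JM}) is a
bijection from the set of admissible measures onto the set of
probability currents. Its inverse is given by (\ref{H}) and
(\ref{HM}).}
\end{quote}

\subsection{Positive-Energy Fields}

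All the arguments of Sections~2--5 and of the appendices apply to the
space of positive-energy fields, if we keep only $\eps=\eps'=+$ and set
$w_+=1$. The admissible measures are then the even probability measures
on $\R$. Every causal kernel defines a probability current on this
space \cite{ggp,c23}. Conversely, the form factor $G_{++}$ in
(\ref{GM}) is real, continuous, and equal to one at $r=0$, so that it
defines a causal kernel. Using (\ref{phi}), we arrive at the following
description.

\begin{quote}
{\bf Corollary.} {\em The kernel $\frac12(k+p)^\mu G(r)$ is causal if
and only if
\be
G(r)=\int g_\nu(r)\,M(d\nu)
=\frac{\int_0^rds\,\cosh(s/2)\,\widehat M(s)}{\cosh^2(r/2)\,\sinh r}
\label{causal}
\ee
for an even probability measure $M$, where
$\widehat M(s):=\int\cos(\nu s)\,M(d\nu)$. The measure $M$ is unique.
In particular, the extreme points of the convex set of causal kernels
are given by $G=g_\nu$, $\nu\geq0$.}
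\end{quote}

Castrigiano's bound (\ref{cbound}) follows from (\ref{causal}) and
$|\widehat M|\leq1$. For the family (\ref{family}), we find
\[H(s)=\frac{2}{\gamma-1}\,\cosh^{3-2\gamma}(s/2).\]
If $\gamma=3/2$, this is constant and $G=g_0$. If $\gamma>3/2$, it is
integrable, so $M$ has a density and the kernel is not extreme. Thus
(\ref{family}) contains just one of a continuum of extreme kernels. The
current (\ref{Ja}) has a constant form factor $G_{++}$ and already
violates (\ref{integrable}).

\section{Localization of Klein-Gordon Fields on Achronal Sets}

So far we have assumed that localization is described by a vector
field. We next show that this follows from the basic requirements on
the probabilities themselves.

A subset of spacetime is {\em achronal} if no two of its points are
timelike separated. Every achronal set lies in a maximal one, and the
maximal ones are the graphs $x^0=\tau(\vec x)$ of the 1-Lipschitz
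functions $\tau$ on $\R^3$. Following \cite{c24}, a {\em covariant
achronal localization} assigns a positive operator $T(\Delta)$ on
$\cH_a$ to each achronal Borel set $\Delta$ in such a way that
\begin{itemize}
\item[1.] on every maximal achronal set $\Sigma$, $T$ is countably
additive and $T(\Sigma)=1$,
\item[2.] $U_{b,\Lambda}T(\Delta)U_{b,\Lambda}^{-1}=T(\Lambda\Delta+b)$.
\end{itemize}
For a unit vector $\psi$, $(\psi,T(\Delta)\psi)_a$ is the probability
of localization in $\Delta$.

If $\Delta$ is the graph of $\tau$ over a Borel set $V\subseteq\R^3$,
we set
\be
(\psi,T_M(\Delta)\psi)_a:=\int_Vd^3\vec x\;
\big[J_M^0-\vec\nabla\tau\cdot\vec J_M\big](\tau(\vec x),\vec x),
\qquad\psi\in\cV.
\label{flux}
\ee
This is the construction of \cite{dm,cdm25}. We check in Appendix~C
that it defines a covariant achronal localization for every admissible
$M$. No smoothness of the form factors is needed.

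Conversely, let $T$ be any covariant achronal localization and
$\psi\in\cV$. Consider the hyperplane through the event $x$ with slope
$\vec v$, where $|\vec v|<1$. The first part of Appendix~A, applied in
the rest frame of this hyperplane, shows that on it the measure
$(\psi,T(\cdot)\psi)_a$ has a continuous density with respect to
$d^3\vec x$. Let $F(\vec v,x)$ be the value of this density at $x$. It
is a Hermitian form in $\psi$, and at $x=0$ it obeys a bound of the
form (\ref{l1n}). By covariance, its value at $x$ is obtained from its
value at $0$ by multiplying $\phi_\eps$ by $e^{-i\eps p\cdot x}$. So
$F(\vec v,x)$ is smooth in $x\in\R^4$.

To find the dependence on $\vec v$, we adapt Cauchy's tetrahedron
argument from continuum mechanics. Let $\vec v_1,\dots,\vec v_4$ be the
vertices of a tetrahedron in the open unit ball, and let $\vec v_0$ be
an interior point of it. For $\delta>0$, the function
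\[\tau_\delta(\vec y):=\max\Big\{\vec v_0\cdot\vec y,\;
\delta+\min_{1\leq i\leq4}\vec v_i\cdot\vec y\Big\}\]
is 1-Lipschitz. It differs from $\vec v_0\cdot\vec y$ exactly on
$\delta Q$, where
\[Q:=\{\vec y\;|\;(\vec v_0-\vec v_i)\cdot\vec y<1
\mbox{ for }i=1,\dots,4\}.\]
The set $Q$ is bounded, because $\vec v_0$ is an interior point. Let
$Q_i$ be the part of $Q$ where the minimum is attained at $i$. We
translate the graphs of $\tau_\delta$ and of $\vec v_0\cdot\vec y$ by
$x$. Both carry the total probability, and their common part cancels.
Therefore
\be
\int_{\delta Q}d^3\vec y\;
F\big(\vec v_0,x+(\vec v_0\cdot\vec y,\vec y)\big)
=\sum_{i=1}^4\int_{\delta Q_i}d^3\vec y\;
F\big(\vec v_i,x+(\delta+\vec v_i\cdot\vec y,\vec y)\big).
\label{tetra}
\ee
Dividing by the volume $|\delta Q|$ and letting $\delta\to0$, we find
\[F(\vec v_0,x)=\sum_{i=1}^4\lambda_iF(\vec v_i,x),\qquad
\lambda_i:=|Q_i|/|Q|.\]
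The Lipschitz function $\tau_1(\vec y)-\vec v_0\cdot\vec y$ has compact
support, so its gradient integrates to zero. This gives
$\sum_i\lambda_i\vec v_i=\vec v_0$. Thus the $\lambda_i$ are the
barycentric coordinates of $\vec v_0$, and $F(\cdot,x)$ is affine in
the interior of each such tetrahedron. As the ball is connected, it is
affine on the whole ball:
\be
F(\vec v,x)=J^0(x)-\vec v\cdot\vec J(x).
\label{affine}
\ee

The smooth vector field $J$ defined by (\ref{affine}) satisfies (P1),
(P4), and (P5). Its flux through a Borel subset $\Delta$ of any
spacelike hyperplane is $(\psi,T(\Delta)\psi)_a$. A continuous vector
field is determined by these fluxes, so the covariance of $T$ implies
(P2). Finally, (\ref{tetra}) says that the net flux of $J$ out of the
four-dimensional simplex between the two graphs vanishes. Using Gauss's
theorem, dividing by $\delta^4$, and letting $\delta\to0$, we obtain
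(P3).

By Theorem~1, $J=J_M$ for a unique admissible $M$. Hence $T$ and $T_M$
agree on spacelike hyperplanes. As we show in Appendix~D, they then
agree on all achronal Borel sets. This establishes the following.

\begin{quote}
{\bf Theorem 2.} {\em The map $M\mapsto T_M$ is a bijection from the
set of admissible measures onto the set of covariant achronal
localizations on $\cH_a$. The same holds on the positive-energy Hilbert
space, with $M$ ranging over the even probability measures on $\R$.}
\end{quote}

Covariant achronal localizations correspond one-to-one to covariant
representations of the causal logic \cite{c24}. Theorem~2 therefore
also classifies the latter for the massive scalar boson.

\section{An Area Bound on the Probability of Localization}

Let $V\subseteq\R^3$ be a Borel set, viewed as a subset of the
hyperplane $x^0=0$. Let $A(V)$ be the supremum, over all planes, of the
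area of the orthogonal projection of $V$ onto the plane. We shall bound
$\int_Vd^3\vec x\,J_M^0$ in terms of $A(V)$. The idea is to integrate
the contribution of each $\ell=(1,\vec\omega)$ in (\ref{JM}) along
whole lines parallel to $\vec\omega$.

Write $M(d\nu)=W(\nu)\,{\rm tr}M(d\nu)$, where $W(\nu)$ is a
positive-semidefinite matrix. Fix $\ell$ and $\nu$, and split spatial
vectors into their components parallel and perpendicular to
$\vec\omega$. At fixed $\vec x_\perp$, (\ref{Psi}) reads
\begin{align*}
\Psi_{\ell\nu,\eps}(0,\vec x)&=\frac{1}{\sqrt{2\pi}}\int dq\;
e^{iqx_\parallel}Z_\eps(q),\\
Z_\eps(q)&:=\frac1{2\pi}\int_{p_\parallel=\eps q}
\frac{d^2\vec p_\perp}{p^0}\,(\ell\cdot p)^{-\frac32+i\nu}\,
\phi_\eps(p)\,e^{i\eps\vec p_\perp\cdot\vec x_\perp}.
\end{align*}
Put $q=\sinh\eta$. On the plane $p_\parallel=\eps q$, the variable
$u:=\ell\cdot p=p^0-\eps q$ ranges from $e^{-\eps\eta}$ to $\infty$,
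and the angular integration turns $d^2\vec p_\perp/p^0$ into
$2\pi\,du$. Hence
\[\int_{p_\parallel=\eps q}\frac{d^2\vec p_\perp}{p^0}\;u^{-3/2}
=4\pi\,e^{\eps\eta/2}.\]
The Cauchy-Schwarz inequality now gives
\[|Z_\eps(q)|^2\leq\frac{e^{\eps\eta/2}}{\pi}\,Y_\eps(q),\qquad
Y_\eps(q):=\int_{p_\parallel=\eps q}\frac{d^2\vec p_\perp}{p^0}\;
u^{-3/2}|\phi_\eps(p)|^2.\]
Using $|W_{+-}|^2\leq W_{++}W_{--}$ and the same inequality once more,
we have
\[Z^\dagger WZ\leq\Big(\sum_\eps\sqrt{W_{\eps\eps}}\,|Z_\eps|\Big)^2
\leq\frac2\pi\cosh(\eta/2)\sum_\eps W_{\eps\eps}Y_\eps.\]
Let $p^0=\cosh\vartheta$ with $\vartheta\geq0$. On the plane of
integration $|\eta|\leq\vartheta$. Plancherel's theorem therefore
yields
\be
\int_\R dx_\parallel\;\Psi_{\ell\nu}^\dagger W\Psi_{\ell\nu}\leq
\frac2\pi\sum_\eps W_{\eps\eps}\int d\tilde p\;\cosh(\vartheta/2)\,
(\ell\cdot p)^{-3/2}\,|\phi_\eps(p)|^2.
\label{line}
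\ee

The right-hand side does not depend on $\vec x_\perp$. Integrating over
the projection of $V$ multiplies it by at most $A(V)$. Integrating with
respect to ${\rm tr}M(d\nu)$ replaces $W_{\eps\eps}$ by $w_\eps$.
Finally, by (\ref{phi}) and (\ref{phibound}), the average of
$(\ell\cdot p)^{-3/2}$ over $\ell$ is $1/\cosh(\vartheta/2)$, which
cancels the factor $\cosh(\vartheta/2)$. We conclude that
\be
\int_Vd^3\vec x\;J_M^0[\psi](0,\vec x)\leq\frac2\pi\,A(V)\,
(\psi,\psi)_a.
\label{area}
\ee

To see that the constant cannot be lowered, we concentrate $M$ at
$\nu=0$ and consider fast positive-energy states.\footnote{It is
familiar from parton physics that in this limit the transverse density
is the two-dimensional Fourier transform of the form factor
\cite{soper}.} Let $f\in C_c^\infty(\R^3)$ have unit $L^2$ norm, and
take the unit vector with $\phi_-=0$ and
$\phi_+(p)=\sqrt{p^0/w_+}\,f(\vec p-L\vec e_3)$. Its density at $x^0=0$
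is
\[\iint\frac{d^3\vec k\,d^3\vec p}{(2\pi)^3}\;
f(\vec k-L\vec e_3)^*f(\vec p-L\vec e_3)\,
\frac{k^0+p^0}{2\sqrt{k^0p^0}}\;g_0(r)\,
e^{i(\vec p-\vec k)\cdot\vec x}.\]
As $L\to\infty$, the energy factor tends to one and
\[4\sinh^2(r/2)=|\vec k-\vec p|^2-(k^0-p^0)^2\longrightarrow|\xi|^2,
\qquad\xi:=(p^1-k^1,\,p^2-k^2),\]
uniformly on the support of the integrand. Consequently
\[g_0(r)\longrightarrow\left(1+\tfrac14|\xi|^2\right)^{-3/2}
=\frac2\pi\int d^2b\;e^{-2|b|}\,e^{-i\xi\cdot b}.\]
The density thus converges, uniformly in $\vec x$, to
\[\frac2\pi\int d^2b\;e^{-2|b|}\,
\big|\check f\big(\vec x-(b,0)\big)\big|^2,\]
where $\check f$ is the inverse Fourier transform of $f$. By dilating
$f$ we can make $|\check f|^2$ tend to a delta function. The
probability of the ball $B_R$ of radius $R$ about the origin then tends
to
\[\frac2\pi\int_{|b|<R}d^2b\;e^{-2|b|}=1-(1+2R)e^{-2R}=2R^2+O(R^3).\]
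Restoring the units and using the density of $\cV$ in $\cH_a$, we have
the following result.

\begin{quote}
{\bf Theorem 3.} {\em For every covariant achronal localization $T$,
equivalently for every probability current, and every Borel set
$V\subseteq\R^3$,
\be
\|T(V)\|\leq\frac2\pi\left(\frac{mc}{\hbar}\right)^2A(V).
\label{area2}
\ee
For a ball of radius $R$, with $\bar R:=mcR/\hbar$,
\be
1-(1+2\bar R)\,e^{-2\bar R}\leq\sup_T\|T(B_R)\|\leq2\bar R^2.
\label{ball}
\ee
The ratio of the two bounds tends to one as $R\to0$, so the constant
$2/\pi$ is optimal. The same statements hold on the positive-energy
Hilbert space.}
\end{quote}

A localization is called {\em separated} if $\|T(V)\|=1$ for every
nonempty open $V$. The question recalled in Section~1 is whether the
causal localizations of the scalar boson are separated. By
(\ref{ball}), no localization with a causal kernel is, since
$\|T(B_R)\|<1$ whenever $R<\hbar/(\sqrt2\,mc)$. This is consistent with
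the fact that a boosted boson can be almost confined to an arbitrarily
thin slab \cite{c25}, for a slab has $A(V)=\infty$.

\section{Chiral Symmetry and Real Scalar Fields}

The conservation of (\ref{Ja}) is associated in \cite{mz} with the
chiral transformations $\psi\to e^{-i\theta(\cC+a)}\psi$. These
multiply $\Psi_{\ell\nu}$ by $e^{-ia\theta}e^{-i\theta\sigma_3}$. Their
effect on (\ref{JM}) is therefore to replace $M_{+-}$ by
$e^{2i\theta}M_{+-}$, leaving the diagonal entries unchanged. In view
of the uniqueness of $M$, {\em a probability current is chirally
invariant if and only if $M$ is diagonal.} By (\ref{JM}) it then
satisfies $J[\psi]=J[\psi_+]+J[\psi_-]$.

Chiral invariance does not follow from (P1)--(P5). For example, let
$\zeta:=(\sqrt{w_+},\sqrt{w_-})^T$, let $\nu\neq0$, and let
$\delta_\nu$ be the unit mass at $\nu$. Then
\[M=\tfrac12\left(\zeta\zeta^\dagger\,\delta_\nu
+\sigma_3\zeta\zeta^\dagger\sigma_3\,\delta_{-\nu}\right)\]
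is admissible and not diagonal. For this current the two energy signs
interfere locally, although the total probability is chirally
invariant.

Next, consider a current defined only on the real fields in $\cV$.
Suppose that it is a real quadratic form in the field and satisfies
(P2)--(P5). For real fields $\phi_-=\phi_+^*$, so that (\ref{inn}) is
real and independent of $a$. The formula
\[J[\psi_1+i\psi_2]:=J[\psi_1]+J[\psi_2],\qquad
\psi_1,\psi_2\mbox{ real},\]
gives the unique Hermitian extension of $J$ that satisfies
$J[\psi^*]=J[\psi]$. It is a probability current with $a=0$, and hence
equals some $J_M$.

The amplitudes of $\psi^*$ are $\phi_{-\eps}^*$. It follows from
(\ref{Psi}) and (\ref{JM}) that $J_M[\psi^*]=J_{M'}[\psi]$, where
$M'_{\eps\eps'}(E):=M_{-\eps',-\eps}(-E)$. By (\ref{sym}),
$M'_{++}=M_{--}$ and $M'_{+-}=-M_{+-}$. Thus $M'=M$ if and only if $M$
is a multiple of the identity matrix. We conclude that {\em the
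probability currents of a real Klein-Gordon field are exactly the
currents (\ref{JM}) with $M_{\eps\eps'}=\kappa\,\delta_{\eps\eps'}M_0$,
where $M_0$ is an even probability measure, uniquely determined by the
current.}

\section{Concluding Remarks}

The requirements of conservation, covariance, and positivity can be met
together for each of the inner products $(\cdot,\cdot)_a$, and
(\ref{JM}) gives all the ways of meeting them. The remaining freedom is
a positive matrix measure on the real line. It reduces to an even
probability measure for positive-energy fields and for real fields. No
further freedom is gained by starting from localization operators on
achronal sets, since these always come from a current.

All these localizations obey the same limit on their resolution. The
probability of finding the particle in a ball much smaller than the
Compton wavelength is at most proportional to the cross section of the
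ball, however large the energy of the state. In this respect the scalar
boson differs from the Dirac electron.

Our results concern free fields of nonzero mass. They do not cover
localizations that are defined only on spacelike hyperplanes and do not
extend to achronal sets. We have also not determined the exact value of
the supremum in (\ref{ball}) at finite $R$. It would be interesting to
know whether it equals the lower bound.

\section*{Appendices}
\appendix

\section{Existence and Form of the Kernel}

The first part of the argument is standard in the theory of
translation-covariant observables \cite{holevo}; see also \cite{c23}.
Let $\rho[\psi,\psi']$ be a complex Borel measure on $\R^3$ that is
sesquilinear in $\psi,\psi'\in\cV$ and covariant under spatial
translations. Suppose that $\rho[\psi,\psi]$ is positive, with total
mass $(\psi,\psi)_a$. We identify $\cH_a$ with $L^2(\R^3,\C^2)$ through
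\[f_\eps(\vec q):=\sqrt{w_\eps/q^0}\;\phi_\eps(q^0,\eps\vec q).\]
The translation $U_{\vec b}$ is then multiplication by
$e^{-i\vec q\cdot\vec b}$.

By the Cauchy-Schwarz inequality, the total variation of
$\rho[\psi,\psi']$ is at most $\|f\|_2\|f'\|_2$. Hence
\[\int e^{i\vec\xi\cdot\vec x}\,\rho[\psi,\psi'](d^3\vec x)
=\langle f|E_{\vec\xi}\,f'\rangle\]
for an operator $E_{\vec\xi}$ of norm at most one. Covariance gives
$U_{\vec b}^{-1}E_{\vec\xi}\,U_{\vec b}
=e^{i\vec\xi\cdot\vec b}E_{\vec\xi}$. The shift
$(S_{\vec\xi}f)(\vec q):=f(\vec q-\vec\xi)$ obeys the same relation.
Therefore $E_{\vec\xi}\,S_{\vec\xi}^{-1}$ commutes with every
$U_{\vec b}$, and so it is multiplication by a matrix function of norm
at most one. It follows that
\[|\langle f|E_{\vec\xi}\,f'\rangle|\leq\int d^3\vec q\;
|f(\vec q)|\,|f'(\vec q-\vec\xi)|.\]
The right-hand side has compact support in $\vec\xi$ and integral
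$\|f\|_1\|f'\|_1$. By Fourier inversion, $\rho[\psi,\psi']$ has a
smooth density, bounded by $(2\pi)^{-3}\|f\|_1\|f'\|_1$.

Now let $J$ be a probability current. We apply this result to the
density $J^0[\psi,\psi'](0,\vec x)$ and use (P2). For every $n\in\cS$
we obtain
\be
\big|n\cdot J[\psi,\psi'](0)\big|\leq C\,\|\psi\|_n\|\psi'\|_n,\qquad
\|\psi\|_n:=\sum_\eps\int d\tilde p\,\sqrt{n\cdot p}\;|\phi_\eps(p)|,
\label{l1n}
\ee
with $C$ independent of $n$. A bounded sesquilinear form on an $L^1$
space is given by a measurable kernel with the same essential bound
\cite{dp}. Taking four linearly independent $n$ and using translation
covariance, we find (\ref{kernel}) with a locally bounded measurable
kernel. Taking a countable dense set of $n$, we see that for almost all
$(k,p)$
\be
|n\cdot K_{\eps\eps'}(k,p)|\leq C\sqrt{(n\cdot k)(n\cdot p)}
\label{nK}
\ee
holds for all $n\in\cS$. By scaling and continuity, it then holds for
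future-directed null $n$ as well.

For each $\Lambda$, (P2) gives $K_{\eps\eps'}(\Lambda k,\Lambda p)
=\Lambda K_{\eps\eps'}(k,p)$ almost everywhere. Let $e_0:=(1,\vec0)$
and $e_r:=(\cosh r,0,0,\sinh r)$. For $r>0$, the map
$(\Lambda,r)\mapsto(\Lambda e_0,\Lambda e_r)$ is a submersion onto the
set of pairs $k\neq p$. A set of pairs is therefore null if and only if
its preimage is null. Hence the function
\[(\Lambda,r)\mapsto\Lambda^{-1}K_{\eps\eps'}(\Lambda e_0,\Lambda e_r)\]
is almost everywhere invariant under each left translation of
$\Lambda$. By Fubini's theorem, it agrees almost everywhere with a
function of $r$ alone. Multiplying $\Lambda$ on the right by the
rotation through $\pi$ about the third axis shows that the components
$1$ and $2$ of this function vanish. Thus $K_{\eps\eps'}(k,p)$ is a
linear combination of $k$ and $p$ whose coefficients depend only on
$r$.

Condition (P3) and polarization give
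$(k-\eps\eps'p)\cdot K_{\eps\eps'}(k,p)=0$ almost everywhere. For
$k\neq p$, the vectors $k\pm p$ are orthogonal, are not null, and span
the plane of $k$ and $p$. This proves (\ref{KG}), which for positive
energies goes back to \cite{ggp}. Finally, we choose in (\ref{nK}) a
null vector with $n\cdot k=e^r\,n\cdot p$, namely
$n=(1,-\vec k/|\vec k|)$ in the rest frame of $p$. This gives
(\ref{weak}).

\section{Decay of the Form Factors}

For a continuous positive-energy kernel, (\ref{integrable}) follows
from (\ref{cbound}). We need it also for measurable and off-diagonal
form factors. The idea of testing positivity on rotation-invariant
amplitudes is taken from \cite{c23}.

Let ${\cal B}(\phi,\phi'):=(2\pi)^3J^0[\psi,\psi'](0)$. By (P4) this
form obeys the Cauchy-Schwarz inequality. We define
\[\Gamma(R):=\max_\eps\int_0^Rdr\,\sinh r\;|G_{\eps\eps}(r)|.\]
Fix $R\geq1$. Let $\beta$ be a smooth rotation-invariant amplitude of
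energy sign $\eps'$, supported in the shell
$\cosh R<p^0<\cosh(R+1)$, with $\int d\tilde p\,|\beta|\leq1$. For
$k^0=\cosh\vartheta$ and $p^0=\cosh\vartheta'$ in this shell, the
average of $|G_{\eps'\eps'}(r)|$ over the direction of $\vec p$ is
\[\frac{1}{2\sinh\vartheta\sinh\vartheta'}
\int_{|\vartheta-\vartheta'|}^{\vartheta+\vartheta'}dr\,\sinh r\;
|G_{\eps'\eps'}(r)|\leq\frac{\Gamma(2R+2)}{2\sinh^2R}.\]
Since $\frac12(k^0+p^0)\leq\cosh(R+1)$, we have
\be
{\cal B}(\beta,\beta)\leq C\,e^{-R}\,\Gamma(2R+2).
\label{shell}
\ee

Next, let $\alpha_j\geq0$ be amplitudes of energy sign $\eps$ with unit
integral, whose supports shrink to $e_0$. By (\ref{weak}),
${\cal B}(\alpha_j,\alpha_j)\leq C$. Moreover, the function
$k\mapsto\int d\tilde p\,K^0_{\eps\eps'}(k,p)\beta(p)$ is continuous.
To see this, substitute $p=\Lambda_kp'$, where $\Lambda_k$ is the boost
taking $e_0$ to $k$. The argument of $G_{\eps\eps'}$ is then
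independent of $k$, and dominated convergence applies. Hence
${\cal B}(\alpha_j,\beta)$ tends to the value of this function at
$e_0$. The Cauchy-Schwarz inequality and (\ref{shell}) give
\[\left|\int d\tilde p\;(1+\eps\eps'p^0)\,G_{\eps\eps'}(r)\,\beta(p)
\right|^2\leq C\,e^{-R}\,\Gamma(2R+2),\qquad\cosh r=p^0.\]
In the shell, $|1\pm p^0|\geq e^R/C$. Taking the supremum over $\beta$,
we find
\be
|G_{\eps\eps'}(r)|^2\leq C\,e^{-3R}\,\Gamma(2R+2)\qquad
\mbox{for almost all }r\in(R,R+1),
\label{boot}
\ee
with $C$ independent of $R\geq1$.

We use (\ref{boot}) twice. By (\ref{weak}), $\Gamma(R)\leq Ce^{R/2}$.
So (\ref{boot}) gives $|G_{\eps\eps'}(r)|\leq Ce^{-r}$ for almost all
$r>1$. This implies $\Gamma(R)\leq C(1+R)$, and (\ref{boot}) now gives
\[|G_{\eps\eps'}(r)|\leq C\,(1+r)^{1/2}\,e^{-3r/2}\qquad
\mbox{for almost all }r>1.\]
Together with (\ref{weak}) for $r\leq1$, this proves
(\ref{integrable}).

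\section{Flux of $J_M^\mu$ through Achronal Sets}

Two Lipschitz functions have the same gradient almost everywhere on the
set where they coincide. So (\ref{flux}) depends only on $\Delta$. Its
integrand is nonnegative, because $|\vec\nabla\tau|\leq1$ and
$J_M^0\geq|\vec J_M|$. It is the integral over $\Delta$ of the
three-form dual to $J_M$. A change of inertial frame acts on the
parameter $\vec x$ by an orientation-preserving bi-Lipschitz map, under
which this integral is invariant. Thus (P2) implies the covariance of
(\ref{flux}), as in \cite{c25,cdm25}.

It remains to show that the flux through a maximal achronal set equals
the flux (\ref{charge}) through $x^0=0$. By monotone convergence, it is
enough to do this for the restriction of $M$ to a bounded interval
symmetric about zero. This restriction still satisfies (\ref{sym}), so
its current $J$ is conserved. The amplitudes in (\ref{Psi}) then have a
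common compact support, on which $|\vec p|/p^0\leq v<1$, and each of
their derivatives is bounded uniformly in $\ell$ and $\nu$.

In the region $|x^0|\leq|\vec x|+|\tau(0)|$, the $\vec p$-gradient of
the phase $p\cdot x$ has modulus at least $(1-v)|\vec x|-|\tau(0)|$,
while its higher derivatives are $O(|\vec x|)$. Repeated integration by
parts shows that in this region $J$ and its derivatives decay faster
than any power of $|\vec x|$. For $0\leq\lambda\leq1$, the continuity
equation gives, at almost every $\vec x$,
\[\frac{\partial}{\partial\lambda}\Big\{
\big[J^0-\lambda\vec\nabla\tau\cdot\vec J\,\big]
(\lambda\tau(\vec x),\vec x)\Big\}
=-\vec\nabla\cdot\Big\{\tau(\vec x)\,
\vec J(\lambda\tau(\vec x),\vec x)\Big\}.\]
The right-hand side is the divergence of a Lipschitz vector field that
decays rapidly together with its derivatives. Its integral over $\R^3$
is zero. Hence the fluxes at $\lambda=1$ and $\lambda=0$ are equal.

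The quadratic form (\ref{flux}) therefore lies between $0$ and
$(\psi,\psi)_a$, and it defines a bounded positive operator. Countable
additivity, normalization, and covariance extend from $\cV$ to $\cH_a$
by density.

\section{From Hyperplanes to Arbitrary Achronal Sets}

Let $T$ be a covariant achronal localization that agrees with $T_M$ on
spacelike hyperplanes. We use the causality inequality of \cite{c24},
whose proof is short. Let $\Delta$ be a compact achronal set and $\Pi$
a spacelike hyperplane. Let $\Delta_\Pi$ be the set of points of $\Pi$
that coincide with, or are causally related to, some point of $\Delta$.
The disjoint union of $\Delta$ and $\Pi\setminus\Delta_\Pi$ is
achronal. So $T(\Delta)+T(\Pi\setminus\Delta_\Pi)\leq1=T(\Pi)$, that
is,
\be
T(\Delta)\leq T(\Delta_\Pi).
\label{cc}
\ee

Fix $\psi\in\cV$ and a 1-Lipschitz function $\tau$. For a Borel set
$V\subseteq\R^3$, let $P(V):=(\psi,T(\Delta)\psi)_a$, where $\Delta$ is
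the graph of $\tau$ over $V$. We estimate $P$ on a closed ball $B_d$ of
radius $d$ and arbitrary center. After a translation, the center is
$\vec0$ and $\tau(\vec0)=0$.

First take for $\Pi$ the hyperplane $x^0=0$. Then
$\Delta_\Pi\subseteq B_{2d}$, and (\ref{cc}) gives
$P(B_d)\leq8|B_d|\sup J_M^0[\psi]$. As this holds for all balls, $P$ is
absolutely continuous.

Next suppose that $\tau$ is differentiable at the center, with gradient
$\vec v$, where $|\vec v|\leq1$. Take for $\Pi$ the hyperplane
$y^0=\lambda\vec v\cdot\vec y$, with $0<\lambda<1$. A point of
$\Delta_\Pi$ satisfies
\[|\lambda\vec v\cdot\vec y-\tau(\vec x)|\geq|\vec y-\vec x|\qquad
\mbox{for some }|\vec x|\leq d.\]
This forces $|\vec y|\leq2d/(1-\lambda)$, so the rescaled pairs
$(\vec x/d,\vec y/d)$ stay bounded. Any limit point
$(\vec X,\vec Y)$ of these pairs as $d\to0$ obeys $|\vec X|\leq1$ and
$|\vec v\cdot(\lambda\vec Y-\vec X)|\geq|\vec Y-\vec X|$. Taking
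components along $\vec v$, or along any direction if $\vec v=0$, we
find
\[|\vec Y_\perp-\vec X_\perp|^2\leq
(\lambda Y_\parallel-X_\parallel)^2-(Y_\parallel-X_\parallel)^2
=(1-\lambda)\,Y_\parallel\big[2X_\parallel-(1+\lambda)Y_\parallel\big].
\]
The last expression is at most $1-\lambda$. Since it is nonnegative, we
also have $|Y_\parallel|\leq2|X_\parallel|/(1+\lambda)$. Therefore
\[|\vec Y|\leq R_\lambda:=\frac{2}{1+\lambda}+\sqrt{1-\lambda}.\]
It now follows from (\ref{cc}) and the continuity of $J_M$ that
\[\limsup_{d\to0}\frac{P(B_d)}{|B_d|}\leq
R_\lambda^3\,\big[J_M^0-\lambda\vec v\cdot\vec J_M\big](0).\]

We let $\lambda\to1$, so that $R_\lambda\to1$. By the theorems of
Rademacher and Lebesgue, the density of $P$ is almost everywhere at
most the integrand of (\ref{flux}). Both integrate over $\R^3$ to
$(\psi,\psi)_a$, the first by the normalization of $T$ and the second
by Appendix~C. They are therefore equal almost everywhere. Hence
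$T=T_M$.

\end{document}
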